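# A short proof of the Soukup–Stanley theorem on resolvability in c.c.c. extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soukup and Stanley characterized the spaces that are $\kappa$-resolvable in some c.c.c. generic extension, assuming $\kappa=\operatorname{cf}([\kappa]^\omega,\subseteq)$, and showed that $\kappa$ Cohen reals then suffice. We give a short proof in which the dense sets are indexed by the forcing conditions themselves. It works for every uncountable $\kappa$, which answers a question of theirs. It also shows that $\omega_1$ Cohen reals always suffice.

## 1. Introduction

A space is *$\kappa$-resolvable* if it has $\kappa$ pairwise disjoint dense subsets, or equivalently a partition into $\kappa$ dense subsets. A space $X$ is *monotonically $\omega_1$-resolvable* if there is a function $f:X\to\omega_1$, called a *witness*, such that $\{x:f(x)\ge\alpha\}$ is dense for every $\alpha<\omega_1$. An indexed family $\langle D_i:i\in I\rangle$ is *point-countable* if $\{i:x\in D_i\}$ is countable for every $x$.

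Spaces are nonempty, and no separation axioms are assumed unless stated. In a generic extension, a ground-model space has its old open sets as a base. Thus a set is dense if and only if it meets every nonempty ground-model open set. We write $\operatorname{Fn}(\lambda,2)$ for the c.c.c. poset of finite partial functions from $\lambda$ to $2$, ordered by reverse inclusion.

### Known results

The main theorem of Soukup and Stanley [3] is the following. Numbering refers to the arXiv version.

**Theorem A** ([3, Theorem 1.1]). *For a $T_1$ space $X$ the following are equivalent.*

1. *$X$ is $\omega_1$-resolvable in some c.c.c. generic extension.*
2. *$X$ is monotonically $\omega_1$-resolvable.*
3. *$X$ is $\omega_1$-resolvable in $V^{\operatorname{Fn}(\omega_1,2)}$.*

They prove it in a more general form.

**Theorem B** ([3, Theorem 2.1]). *Let $X$ be a crowded space and $\kappa$ an infinite cardinal with $\kappa=\operatorname{cf}([\kappa]^\omega,\subseteq)$. The following are equivalent.*

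1. *$X$ is $\kappa$-resolvable in some c.c.c. generic extension.*
2. *There is $h:X\to[\kappa]^\omega$ such that $\bigcup_{x\in U}h(x)=\kappa$ for every nonempty open $U$.*
3. *$X$ is $\kappa$-resolvable in $V^{\operatorname{Fn}(\kappa,2)}$.*

The hypothesis excludes $\kappa=\omega$, since $\operatorname{cf}([\omega]^\omega,\subseteq)=1$. It also excludes every uncountable cardinal of countable cofinality. Problem 2.2 of [3] asks whether the hypothesis can be dropped. I know of no other proof of these theorems, and of no earlier answer to the problem.

### What is new

**Theorem 1.** *Let $X$ be any space and let $\omega_1\le\lambda\le\kappa$ be cardinals. The following are equivalent.*

- **(a)** *$X$ is $\kappa$-resolvable in some c.c.c. generic extension.*
- **(b)** *$X$ has a point-countable family $\langle D_\alpha:\alpha<\kappa\rangle$ of dense sets.*
- **(c)** *$\operatorname{Fn}(\lambda,2)$ forces that $X$ is $\kappa$-resolvable.*

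This contains Theorems A and B. It removes the cofinality hypothesis and reduces the number of Cohen reals from $\kappa$ to $\omega_1$.

The simplification is in the main implication, (b)⇒(c). Before its density argument, the proof in [3] takes three steps:

- It fixes a cofinal family $\mathcal A\subseteq[\kappa]^\omega$ of size $\kappa$.
- It replaces $h$ by a map into $\mathcal A$ that has cofinal image on every nonempty open set.
- It passes from $\operatorname{Fn}(\kappa,2)$ to $\operatorname{Fn}(\kappa,\omega)$, and then to a poset of finite choice functions on $\mathcal A$.

We need none of these. We reserve one dense set for each task "extend the condition $p$ so as to give a point the colour $\alpha$". Each point then has only countably many tasks, and it can perform them under pairwise incompatible conditions.

Section 2 contains the entire proof. Section 3 discusses sharpness and other posets. Section 4, which is independent, shortens the proof of the theorem in [3] on c.c.c. spaces of size below $\omega_\omega$.

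## 2. The proof

**Proof of Theorem 1.** The implication (c)⇒(a) is trivial.

**(a)⇒(b).** This is the usual chain condition argument, as in [3]. Suppose a condition $r$ in a c.c.c. poset forces that the sets $\dot E_\alpha$ $(\alpha<\kappa)$ are pairwise disjoint and dense. Put
$$D_\alpha=\{x\in X:\text{some }q\le r\text{ forces }x\in\dot E_\alpha\}.$$
Since $r$ forces $\dot E_\alpha\subseteq D_\alpha$, each $D_\alpha$ is dense. Conditions below $r$ that put the same point into different sets $\dot E_\alpha$ are incompatible, so the family is point-countable.

**(b)⇒(c).** Let $P=\operatorname{Fn}(\lambda,2)$. We use the following fact.

> $(*)$ Any countably many conditions $p_0,p_1,\dots$ in $P$, repetitions allowed, have pairwise incompatible extensions $q_n\le p_n$.

Indeed, choose distinct $\xi_0,\xi_1,\ldots\in\lambda$ outside the countable set $\bigcup_n\operatorname{dom}p_n$. Extend $p_n$ by the value $0$ at $\xi_0,\dots,\xi_{n-1}$ and the value $1$ at $\xi_n$.

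Since $|\kappa\times P|=\kappa$, we may index the family in (b) as
$$\langle D_{\alpha,p}:\alpha<\kappa,\ p\in P\rangle .$$
For each $x\in X$, apply $(*)$ to the countably many pairs $(\alpha,p)$ with $x\in D_{\alpha,p}$. This gives pairwise incompatible conditions $q^x_{\alpha,p}\le p$, one for each such pair. For a generic filter $G\subseteq P$, let
$$E_\alpha=\{x\in X:\text{for some }p,\ x\in D_{\alpha,p}\text{ and }q^x_{\alpha,p}\in G\}.$$

The sets $E_\alpha$ are pairwise disjoint, because for each $x$ at most one pair $(\alpha,p)$ has $q^x_{\alpha,p}\in G$.

To see that $E_\alpha$ is dense, let $U$ be a nonempty ground-model open set. Given any $p\in P$, pick $x\in U\cap D_{\alpha,p}$. Then $q^x_{\alpha,p}$ extends $p$ and forces $x\in U\cap\dot E_\alpha$. By genericity, $E_\alpha$ meets $U$. ∎

**Theorem A is the case $\lambda=\kappa=\omega_1$.** If $f$ is a witness, the sets $D_\alpha=\{x:f(x)\ge\alpha\}$ satisfy (b). Conversely, given (b), put $f(x)=\sup\{\alpha:x\in D_\alpha\}<\omega_1$. Then $\{x:f(x)\ge\alpha\}\supseteq D_\alpha$, so $f$ is a witness. ∎

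**Theorem B, for every uncountable $\kappa$, is the case $\lambda=\kappa$.** Given $h$, the sets $D_\alpha=\{x:\alpha\in h(x)\}$ satisfy (b). Conversely, given (b), take $h(x)=\omega\cup\{\alpha:x\in D_\alpha\}$. ∎

## 3. Remarks

**Sharpness.** By [3, Theorem 1.5(1)], it is consistent, relative to a measurable cardinal, that some crowded space $X$ with $|X|=\Delta(X)=\omega_1$ has no two disjoint dense sets in $V^{\operatorname{Fn}(\omega,2)}$. Here $\Delta(X)$ is the least size of a nonempty open set. This result is used only in the present remark.

For such a space any bijection $X\to\omega_1$ is a witness, so (a) and (b) hold for both $\kappa=\omega_1$ and $\kappa=\omega$. Hence $\lambda=\omega$ cannot be allowed in Theorem 1. The answer to [3, Problem 2.2] is therefore yes for every uncountable $\kappa$, and consistently no for $\kappa=\omega$.

**Other posets.** The proof of (b)⇒(c) used only $|P|\le\kappa$ and $(*)$. Property $(*)$ is an elementary instance of disjoint refinement, a subject studied by Balcar, Simon and Vojtáš [1]. It holds in every separative poset in which no condition has a countable dense set below it.

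To see this, choose $q_0\le p_0$ such that no $p_n$ extends $q_0$. By separativity, we may replace each $p_n$ with $n\ge1$ by an extension incompatible with $q_0$. Now repeat with the new $p_1,p_2,\dots$, and so on.

Thus any c.c.c. poset of this kind and of size at most $\kappa$ can replace Cohen forcing in (c). A normal Suslin tree is an example.

## 4. C.c.c. spaces of size below $\omega_\omega$

**Theorem C** ([3, Theorem 1.2]). *If $X$ is c.c.c. and $\omega_1\le\Delta(X)\le|X|<\omega_\omega$, then $X$ is monotonically $\omega_1$-resolvable.*

As in [3], the underlying idea is the Ulam matrix argument of Kunen and Prikry [2]. Only the arrangement is new: we apply the argument directly to the filter of dense open sets.

Say that a space $Y$ *bounds* $\kappa$ if every function $Y\to\kappa$ is bounded below $\kappa$ on some dense open subset of $Y$.

**Lemma 2.** *If $\kappa$ is an infinite regular cardinal and $Y$ bounds $\kappa$, then $Y$ bounds $\kappa^+$.*

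*Proof.* Let $f:Y\to\kappa^+$. For each $y\in Y$ choose $e_y:\kappa^+\to\kappa$ that is injective on $\{\alpha:\alpha<f(y)\}$. For each $\alpha<\kappa^+$, the hypothesis gives a dense open set $W_\alpha$ and an ordinal $\zeta_\alpha<\kappa$ such that $e_y(\alpha)<\zeta_\alpha$ for all $y\in W_\alpha$. Choose distinct $\alpha_i$ $(i<\kappa)$ with a common value $\zeta_{\alpha_i}=\zeta$, and choose $\beta<\kappa^+$ above all the $\alpha_i$.

If $f(y)\ge\beta$, then $i\mapsto e_y(\alpha_i)$ injects $\{i:y\in W_{\alpha_i}\}$ into $\zeta$. By regularity, this set has a strict upper bound $u(y)<\kappa$. Put $u(y)=0$ for all other $y$.

By the hypothesis again, there are $i<\kappa$ and a dense open set $W$ on which $u\le i$. Then $f<\beta$ on the dense open set $W\cap W_{\alpha_i}$, since a point $y$ of this set with $f(y)\ge\beta$ would satisfy $i<u(y)\le i$. ∎

*Proof of Theorem C.* Call a nonempty open set *good* if it is monotonically $\omega_1$-resolvable. Take a maximal disjoint family of good sets. If its union is dense, then the union of their witnesses, extended by $0$, is a witness for $X$.

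Otherwise some nonempty open set $Y$ has no good subset. Choose such a $Y$ of least size, say $\omega_m$, where $1\le m<\omega$. Every nonempty open subset of $Y$ then has size $\omega_m$.

Let $f:Y\to\omega_1$. Every nonempty open $U\subseteq Y$ has a nonempty open subset on which $f$ is bounded, because $f|_U$ is not a witness. A maximal disjoint family of nonempty open sets on which $f$ is bounded therefore has union dense in $Y$. This family is countable, so $f$ is bounded on its union.

Thus $Y$ bounds $\omega_1$, and by Lemma 2 it bounds $\omega_m$. But a bijection $Y\to\omega_m$ is unbounded on every nonempty open set, a contradiction. ∎

## References

[1] B. Balcar, P. Simon and P. Vojtáš, *Refinement properties and extensions of filters in Boolean algebras*, Trans. Amer. Math. Soc. **267** (1981), 265–283.

[2] K. Kunen and K. Prikry, *On descendingly incomplete ultrafilters*, J. Symbolic Logic **36** (1971), 650–652.

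[3] L. Soukup and A. Stanley, *Resolvability in c.c.c. generic extensions*, Comment. Math. Univ. Carolin. **58** (2017), no. 4, 519–529; arXiv:1702.00326.
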